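\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\tr}{{\mathsf t}}
\newcommand{\rf}{{\mathsf r}}
\newcommand{\croot}{\sqrt[c]{\Delta^2-4}}
\newcommand{\wz}{\widehat z}

\begin{document}

\title{\bf Global tame estimates and optimal smoothing for the Birkhoff coordinates of the defocusing NLS equation on the circle}
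\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We prove that the Birkhoff map of the defocusing NLS equation on the circle and its inverse extend analytically to a complex neighbourhood of fixed width of any ball in $L^2$. There they obey, along with all their derivatives, tame estimates in every Sobolev space $H^s$, $s\ge0$. Their nonlinear parts gain $\min(1,2s)$ derivatives. Both this gain and the low norm in the estimates are optimal.

\medskip
\noindent
{\em Keywords:} defocusing NLS equation, Birkhoff coordinates, tame estimates, smoothing.

\medskip
\noindent
{\em MSC 2020:} 37K10, 35Q55

\tableofcontents

\section{Introduction}

The aim of this paper is to establish tame estimates, for data of arbitrary size, for the Birkhoff coordinates of the defocusing NLS (dNLS) equation
\begin{equation}\label{nls}
\ii\partial_tu=-\partial_x^2u+2|u|^2u\,,\qquad x\in\T:=\R/\Z\,.
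\end{equation}
We expand a pair of functions $\ph=(u,v)$ as $u=\sum_n p_ne^{-2\pi\ii nx}$, $v=\sum_n q_ne^{2\pi\ii nx}$ and identify it with the sequence $z=(p_n,q_n)_{n\in\Z}$. For $s\in\R$, the Sobolev space of such pairs becomes the space $h^s_c$ with norm
$$
\|z\|_s^2:=\sum_{n\in\Z}\langle n\rangle^{2s}(|p_n|^2+|q_n|^2)\,,\qquad\langle n\rangle:=\max\{1,|n|\}\,.
$$
Its real subspace $h^s_r$ is defined by $v=\bar u$, that is, $q_n=\bar p_n$. Equation \eqref{nls} is the restriction to this subspace of the Hamiltonian system with symplectic form and Hamiltonian
$$
\Lambda:=\ii\sum_{n\in\Z}dp_n\wedge dq_n\,,\qquad{\cal H}^{nls}(u,v):=\int_0^1(\partial_xu\,\partial_xv+u^2v^2)\,dx\,.
$$
We first recall the Birkhoff coordinates.

\begin{theorem}[\cite{GK}, \cite{KST}]\label{GKthm}
There is a real analytic diffeomorphism $\Phi:h^0_r\to h^0_r$, with inverse $\Psi$, which has the following properties.
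\begin{description}
\item[{\rm (B1)}] $\Phi$ is canonical, $\|\Phi(\ph)\|_0=\|\ph\|_0$, and $d\Phi(0)={\rm Id}$.
\item[{\rm (B2)}] $\Psi(h^1_r)=h^1_r$, and $H^{nls}:={\cal H}^{nls}\circ\Psi$ is a real analytic function of the actions $I_n:=p_nq_n$ alone.
\item[{\rm (B3)}] For integer $s\ge1$, the maps $A:=\Phi-{\rm Id}$ and $B:=\Psi-{\rm Id}$ are real analytic from $h^s_r$ to $h^{s+1}_r$ and bounded on bounded sets.
\end{description}
\end{theorem}

\noindent
The real coordinates $x_n,y_n$ of \cite{GK}, \cite{KM} are related to ours by $p_n=-(x_n-\ii y_n)/\sqrt2$ and $q_n=-(x_n+\ii y_n)/\sqrt2$. This choice turns the Fourier transform $F_{nls}$ of \cite{KM} into the identity.

The perturbation theory of large invariant tori (cf.\ \cite{BKM}) calls for estimates which are {\em tame}, that is, linear in the high Sobolev norm on sets which are bounded only in a low norm. Molnar \cite{Mo} proved such estimates for $\Phi$ and $\Psi$, with integer $s$ and low norm $\|\cdot\|_1$, but not for their derivatives. For this reason Kappeler and Montalto \cite{KM} constructed other canonical coordinates, which are tame together with their derivatives for integer $s$. These are defined in a small neighbourhood of a compact family of finite dimensional tori, and they normalize the Hamiltonian only up to order three. Maspero \cite{Ma} then obtained tame Birkhoff coordinates for $s\ge1$ in a small ball around the origin, whose radius depends on $s$, and one smoothing estimates with low norm $\|\cdot\|_1$. He also proved majorant analyticity and treated Fourier Lebesgue spaces, neither of which we consider. We show that $\Phi$ and $\Psi$ themselves are tame on every ball of $L^2$.

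Some notation is needed for the statement. Let
$$
\cV(R,\rho):=\{a+\ii b:\ a,b\in h^0_r,\ \|a\|_0<R,\ \|b\|_0<\rho\}\,,\qquad Dz:=(\pi np_n,\pi nq_n)_{n\in\Z}\,,
$$
and abbreviate the right hand side of a tame estimate with low norm $\|\cdot\|_{s_0}$ by
$$
\cT_{s,s_0}(z;\wz_1,\dots,\wz_k):=\sum_{j=1}^k\|\wz_j\|_s\prod_{i\ne j}\|\wz_i\|_{s_0}+\|z\|_s\prod_{j=1}^k\|\wz_j\|_{s_0}\,.
$$
For a finite set $S\subset\Z$, write $z=z_S+z_\bot$, where $z_S$ consists of the modes $n\in S$. The frequencies are denoted by $\omega_n^{nls}:=\partial_{I_n}H^{nls}$. Our main result reads as follows.

\begin{theorem}\label{main}
For any $R\ge1$ there exist $0<\rho<1$ and $C\ge1$ such that $\Phi$ and $\Psi$ extend to bounded analytic canonical maps from $\cV:=\cV(R,\rho)$ to $h^0_c$, and the following holds for $\cN=A$ and for $\cN=B$. Below, $z\in\cV\cap h^s_c$, $\wz,\wz_j\in h^s_c$, $k\ge1$, and the implicit constants depend only on $R$ and the indicated parameters.
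\begin{description}
\item[{\rm (T1)}] For any real $0\le\sigma\le1$ and $s\ge\sigma/2$, the map $\cN:\cV\cap h^s_c\to h^{s+\sigma}_c$ is analytic and
\begin{align*}
\|\cN(z)\|_{s+\sigma}&\lesssim_s\|z\|_{\sigma/2}^2\|z\|_s\,,\\
\|d^k\cN(z)[\wz_1,\dots,\wz_k]\|_{s+\sigma}&\lesssim_sC^kk!\,(1+\|z\|_{\sigma/2})^2\,\cT_{s,\sigma/2}(z;\wz_1,\dots,\wz_k)\,.
\end{align*}
In particular ($\sigma=0$), for every real $s\ge0$, $\Phi$ and $\Psi$ are real analytic diffeomorphisms of $h^s_r$, and they and all their derivatives are tame with low norm $\|\cdot\|_0$.
\item[{\rm (T2)}] There is a splitting $\cN=\cN^{(1)}+\cN^{(3)}$ into analytic maps $\cV\to h^0_c$ such that for any $s>0$
\begin{gather*}
\|\cN^{(1)}(z)\|_{s+1}\lesssim_s\|z\|_0^2\|z\|_s\,,\qquad\|\cN^{(3)}(z)\|_{3s}\lesssim_s\|z\|_s^3\,,\\
\|d^k\cN^{(1)}(z)[\wz_1,\dots,\wz_k]\|_{s+1}\lesssim_sC^kk!\,\cT_{s,0}(z;\wz_1,\dots,\wz_k)\,.
\end{gather*}
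\item[{\rm (T3)}] For every $z\in\cV$, the operator $d\cN(z)$ maps $h^1_c$ into itself, and $\|[D,d\cN(z)]\wz\|_0\le C\|\wz\|_0$ for all $\wz\in h^1_c$.
\item[{\rm (T4)}] The function $\cQ:=H^{nls}-\sum_n4\pi^2n^2I_n$ extends to a bounded analytic function on $\cV$, and $\|\nabla\cQ(z)\|_s\lesssim_s\|z\|_s$ for any $s\ge0$. For any finite $S\subset\Z$,
$$
H^{nls}(z)=H^{nls}(I_S,0)+\sum_{n\notin S}\omega_n^{nls}(I_S,0)I_n+\cP_4(z)\,,
$$
where $\cP_4$ is analytic on $\cV$, depends only on the actions, and satisfies for any $s\ge0$
\begin{gather*}
\|\nabla\cP_4(z)\|_s\lesssim_{s,S}\|z_\bot\|_0^2\|z_\bot\|_s\,,\qquad
\|d\nabla\cP_4(z)[\wz]\|_s\lesssim_{s,S}\|z_\bot\|_0\,\cT_{s,0}(z_\bot;\wz)\,,\\
\|d^k\nabla\cP_4(z)[\wz_1,\dots,\wz_k]\|_s\lesssim_{s,S,k}\cT_{s,0}(z_\bot;\wz_1,\dots,\wz_k)\,.
\end{gather*}
\end{description}
\end{theorem}

\begin{remark}\label{remA}
The domain $\cV$ does not depend on $s$, and no smallness, compactness or finite gap assumption is made. The map ${\cal A}(z):=d\Psi(z)^{-1}-{\rm Id}$ studied in \cite{KM} is covered as well: $d^k({\cal A}(z)[\wz_0])[\wz_1,\dots,\wz_k]$, $k\ge0$, obeys the bound of {\rm (T1)} for the $k+1$ vectors $\wz_0,\dots,\wz_k$, with constants depending on $R,s,\sigma,k$. We do not discuss pseudodifferential expansions such as those obtained for the KdV equation in \cite{KM2}.
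\end{remark}

\noindent
{\em Outline of the proof:} There are three steps. We first redo the construction of \cite{GK} with constants which depend only on $\|\ph\|_0$. This gives the extension to $\cV$. Next we prove (T3). The recursion relation of the NLS hierarchy (\cite{AKNS}, \cite{Mag}) controls the two form $\Lambda[[D,d\Psi]\,\cdot\,,d\Psi\,\cdot\,]$ along the invariant tori, and averaging and reversibility then control all of it. Averaging over the tori is also the main tool in \cite{KP}. Finally, $\Phi$ commutes with translations, and we use complex translations to convert $L^2$ bounds into tame ones. The idea that equivariance yields regularity goes back to Ebin and Marsden \cite{EM} (see also \cite{Br}), and the dyadic bookkeeping is that of Tao's frequency envelopes \cite{Tao}.

In one respect the coordinates of \cite{KM} are better than $\Phi$: they are one smoothing with low norm $\|\cdot\|_0$, as is $\cN^{(1)}$, whereas (T1) with $\sigma=1$ involves $\|\cdot\|_{1/2}$. This is unavoidable for Birkhoff coordinates. In fact, none of the restrictions in (T1) can be relaxed.

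\begin{theorem}\label{sharp}
Let $\cN\in\{A,B\}$, $0\le s_0\le s$ and $\sigma\ge0$. An estimate
\begin{equation}\label{hyp}
\|\cN(z)\|_{s+\sigma}\le C(1+\|z\|_s)\qquad\text{for all }z\in h^s_r\text{ with }\|z\|_{s_0}\le\e
\end{equation}
holds for some $C,\e>0$ if and only if $\sigma\le\min(1,2s_0)$. This condition remains necessary if $\Phi$ is replaced by any bijection $\widetilde\Phi$ of $h^0_r$ with $I_n\circ\widetilde\Phi=I_n\circ\Phi$ for all $n$. Moreover, for $s<0$ the trilinear map $d^3\cN(0)$ is unbounded on $h^s_c$.
\end{theorem}

\noindent
{\em Organization:} Section \ref{setup} describes the Hamiltonian and spectral setup. The analytic extension is constructed in Section \ref{extension} and the commutator is estimated in Section \ref{commutator}. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{proofmain} and \ref{proofsharp}. The appendices contain a lemma on two forms and one on abelian integrals.

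\medskip
\noindent
{\em Notation:} The constants $c,C>0$, and those implicit in $\lesssim$ and $\approx$, depend only on $R$ unless indicated otherwise. Let $\Pi_{\le j}$ be the projection onto the modes $|n|\le2^j$ if $j\ge0$, and $\Pi_{\le j}:=0$ if $j<0$. Put $\Pi_j:=\Pi_{\le j}-\Pi_{\le j-1}$ and $\Pi_{>j}:={\rm Id}-\Pi_{\le j}$. The set $\cV(R,\rho)$ is convex and invariant under projections onto sets of modes. The space of sequences supported in $S$ is denoted by $E_S$.

A map on $h^0_r$ is called {\em uniformly analytic} if for every $R$ it has a bounded analytic extension to some $\cV(R,\rho)$. By Cauchy's estimate, its derivatives are then uniformly analytic too. We decrease $\rho$ finitely many times, in a way that depends only on $R$. Since $R$ is arbitrary, an estimate which is already proved may be assumed to hold on $\cV(R+10\rho,10\rho)$. Identities between analytic maps extend from real to complex points by the identity theorem. We use freely that a locally bounded map into $h^s_c$ or $\ell^1$ with analytic components is analytic.

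\section{Hamiltonian and spectral setup}\label{setup}

The Hamiltonian vector field of $F$ is $X_F=(-\ii\partial_vF,\ii\partial_uF)$. It satisfies $\Lambda[X_F,\cdot\,]=dF$ and $\|X_F\|_s=\|\nabla F\|_s$. We have
$$
D(u,v)=\tfrac\ii2(\partial_xu,-\partial_xv)\,,\qquad\Lambda[Da,b]=\Lambda[a,Db]\,,\qquad\sup_{\|b\|_0=1}|\Lambda[a,b]|=\|a\|_0\,.
$$
For a real sequence $\alpha$ let $T_\alpha z:=(e^{-\ii\alpha_n}p_n,e^{\ii\alpha_n}q_n)_{n\in\Z}$. Let $Y_n$ be the Hamiltonian vector field of $p_nq_n$, so that $T_\alpha$ is the time one flow of $Y_\alpha:=\sum\alpha_nY_n$. The translation $\tr_a\ph:=\ph(\cdot+a)$ is $T_\alpha$ with $\alpha_n=2\pi na$, and the gauge transformations are the $T_\alpha$ with constant $\alpha$. The reflection $\rf(p,q):=(q,p)$ maps $(u,v)$ to $(v(-\,\cdot),u(-\,\cdot))$. It commutes with $D$ and satisfies $\rf^*\Lambda=-\Lambda$. All these maps are isometries preserving $\cV(R,\rho)$.

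Let $M(x,\lambda)$ be the fundamental solution of the Zakharov-Shabat system,
$$
\partial_xM={\cal U}M\,,\quad M(0,\lambda)={\rm Id}\,,\qquad{\cal U}:=\begin{pmatrix}-\ii\lambda&\ii u\\-\ii v&\ii\lambda\end{pmatrix},\qquad M(1,\lambda)=:\begin{pmatrix}m_1&m_2\\m_3&m_4\end{pmatrix}.
$$
The $m_j$ are entire in $(\lambda,\ph)$ and bounded by $e^{|{\rm Im}\lambda|+\|\ph\|_0}$. Put
$$
\Delta:=m_1+m_4\,,\qquad\delta:=m_2+m_3\,,\qquad\chi:=(m_4+m_3-m_2-m_1)/2\ii\,,
$$
and denote $\lambda$-derivatives by a dot. From $\det M=1$ one gets
\begin{equation}\label{wronski}
\Delta^2-4=\delta^2-4\chi\big(\chi+\ii(m_3-m_2)\big)\,.
\end{equation}
We use the following facts from \cite{GK}; see also the summaries in \cite{KMo}, \cite{KST2}. Let $\ph\in h^0_r$.
\begin{description}
\item[{\rm (Z1)}] The functions $\Delta$ and $\delta$ are real on $\R$. The zeros of $\Delta^2-4$ are real, $\dots<\lambda_k^-\le\lambda_k^+<\lambda_{k+1}^-\le\cdots$, with $\lambda_k^\pm=k\pi+o(1)$ and $\Delta(\lambda_k^\pm)=2(-1)^k$. On the gap $G_k:=[\lambda_k^-,\lambda_k^+]$ one has $|\Delta|\ge2$. The zeros $\mu_k$ of $\chi$ are simple, $\mu_k\in G_k$, and $\chi=\sin\lambda+o(e^{|{\rm Im}\lambda|})$ as $|\lambda|\to\infty$.
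\item[{\rm (Z2)}] The canonical root $\croot$ is a branch of the square root on $\C\setminus\bigcup G_k$ which depends continuously on $\ph$. The function $F_k(\lambda):=\int_{\lambda_k^-}^\lambda\dot\Delta/\croot$ is single valued around $G_k$. Its boundary values on $G_k$ are $\pm f$, where $f:=\cosh^{-1}(|\Delta|/2)$, and its differential in $\ph$ is $d\Delta/\croot$. If $\Gamma_k$ is a counterclockwise circuit around $G_k$, the $k$th action of $\Phi(\ph)$ is
$$
I_k(\ph)=-\frac1\pi\oint_{\Gamma_k}F_k\,d\lambda=\frac2\pi\int_{G_k}f\,d\lambda\,.
$$
\item[{\rm (Z3)}] For each $n$ there are $\sigma_k^n\in G_k$, $k\ne n$, such that
$$
\psi_n:=\frac{2\chi}{\mu_n-\lambda}\prod_{k\ne n}\frac{\lambda-\sigma_k^n}{\lambda-\mu_k}\qquad\text{satisfies}\qquad\frac1{2\pi}\oint_{\Gamma_k}\frac{\psi_n\,d\lambda}{\croot}=\delta_{nk}\quad\forall k\in\Z\,.
$$
\item[{\rm (Z4)}] The $n$th component of $\Phi(\ph)$ vanishes if $\lambda_n^-=\lambda_n^+$. Otherwise it equals $-\sqrt{I_n}\,(e^{-\ii\theta_n},e^{\ii\theta_n})$, where
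$$
\theta_n=\sum_{k\in\Z}\int_{\lambda_k^-}^{\mu_k}\frac{\psi_n\,d\lambda}{\sqrt[*]{\Delta^2-4}}\mod2\pi
$$
and $\sqrt[*]{\Delta^2-4}$ is the branch along $[\lambda_k^-,\mu_k]$ which takes the value $\delta(\mu_k)$ at $\mu_k$.
\end{description}
We shall also need the functionals
\begin{equation}\label{KL}
K_k:=-\frac1\pi\oint_{\Gamma_k}(\lambda-k\pi)F_k\,d\lambda\,,\qquad L_k:=-\frac1\pi\oint_{\Gamma_k}F_k^3\,d\lambda=\frac2\pi\int_{G_k}f^3\,d\lambda\,.
\end{equation}
Symmetries of $\Phi$ were studied in \cite{GK2}. We include a proof of those that we use.

\begin{lemma}\label{sym}
$\Phi$ and $\Psi$ commute with translations, gauge transformations and $\rf$. In particular they are odd, so $A$ and $B$ vanish to order three at $0$.
\end{lemma}

\begin{proof}
Translating $\ph$ replaces $M(1,\lambda)$ by a conjugate matrix, so it preserves $\Delta$. Hence the canonical map $\Theta_a:=\Phi\circ\tr_a\circ\Psi$ preserves each $p_nq_n$ and commutes with its flow. Let $S$ be finite. On the subset of $E_S\cap h^0_r$ where all $I_n$, $n\in S$, are positive, it follows that $\Theta_az=T_{\alpha(a,I)}z$. Here $a\mapsto\alpha(a,I)$ is a continuous homomorphism $\R/\Z\to(\R/2\pi\Z)^S$ which depends continuously on $I$, and is therefore independent of $I$. Thus $\Theta_a$ is linear on $E_S\cap h^0_r$ and equals $d\Theta_a(0)=\tr_a$ there. By density, $\Theta_a=\tr_a$. The same argument applies to gauge transformations.

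The fundamental solution for $\rf\ph$ is $JM(1-x,\lambda)M(1,\lambda)^{-1}J$ with $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. So $\rf$ changes $(m_1,m_2,m_3,m_4)$ into $(m_1,-m_3,-m_2,m_4)$. It preserves $\Delta$ and $\chi$ and reverses the sign of $\delta$. By (Z4) it reverses the sign of each $\theta_n$.
\end{proof}

\section{The maps $\Phi$ and $\Psi$ on complex neighbourhoods}\label{extension}

In this section we prove the following.

\begin{proposition}\label{unif}
The maps $\Phi$ and $\Psi$ are uniformly analytic. So are $(K_k)_{k\in\Z}$ and $(L_k)_{k\in\Z}$, as maps into $\ell^1$.
\end{proposition}

Fix $\ph_0\in h^0_r$ with $\|\ph_0\|_0\le R$, and let $\cB$ be the ball of radius $\rho$ around $\ph_0$ in $h^0_c$. It suffices to construct extensions to $\cB$, with $\rho$ and all bounds depending only on $R$. Indeed, if two such balls meet, their intersection is convex and contains real points, so the extensions agree on it.

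Let $PW$ be the Paley-Wiener space of functions $\psi(\lambda)=\int_{-1}^1e^{\ii\lambda t}h(t)\,dt$, $h\in L^2(-1,1)$, with the norm of $L^2(\R)$. The Plancherel-P\'olya inequality (see \cite{Y}) says that for any $C_0>0$
\begin{equation}\label{PP}
\sum_{k\in\Z}\ \sup_{|\lambda-k\pi|\le C_0}|\psi(\lambda)|^2\lesssim_{C_0}\|\psi\|_{PW}^2\,.
\end{equation}

We begin by isolating the gaps of $\ph_0$. For real $\lambda$, the solution $M(x,\lambda)(1,1)^t$ is a positive multiple of $(e^{-\ii\vartheta},e^{\ii\vartheta})^t$, where $\partial_x\vartheta=\lambda-{\rm Re}(ue^{2\ii\vartheta})$ and $\vartheta(0,\lambda)=0$. This Pr\"ufer angle satisfies $\vartheta(1,\mu_k)=k\pi$, whence $|\mu_k-k\pi|\le R$. As $G_k\subset[\mu_{k-1},\mu_{k+1}]$, we get
\begin{equation}\label{loc}
G_k\subset[k\pi-R-\pi,\,k\pi+R+\pi]\,.
\end{equation}
The interval $(\lambda_k^+,\lambda_{k+1}^-)$ contains a zero $\lambda_k^0$ of $\Delta$. Since $|\dot\Delta|\le C$ on $\R$, there is $0<r\le1/4$, depending only on $R$, such that $\lambda_k^0$ has distance at least $4r$ from both endpoints. With $d_k(\lambda):={\rm dist}(\lambda,G_k(\ph_0))$ let
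$$
U_k':=\{d_k\le r\}\,,\qquad\Gamma_k:=\{d_k=2r\}\,,\qquad U_k:=\{d_k<3r\}\,.
$$

\begin{lemma}\label{local}
If $\rho$ is small enough, the following holds for all $\ph\in\cB$ and $k\in\Z$. In $U_k$, the function $\Delta^2-4$ has exactly two zeros $\lambda_k^\pm$ and $\chi$ has exactly one zero $\mu_k$, and these lie in $U_k'$. The functions $\mu_k$, $\tau_k:=(\lambda_k^++\lambda_k^-)/2$ and $g_k:=(\lambda_k^+-\lambda_k^-)^2/4$ are analytic on $\cB$. On $U_k\times\cB$,
$$
\Delta^2-4=e_k^2\,\big((\lambda-\tau_k)^2-g_k\big)
$$
with $e_k$ analytic and $|e_k|\approx1$. Finally,
\begin{equation}\label{l2}
\sum_{k\in\Z}\big(|g_k|+|\mu_k-\tau_k|^2+|\delta(\mu_k)|^2\big)\le C\,.
\end{equation}
\end{lemma}

\begin{proof}
First let $\ph=\ph_0$, and consider the quotients
\begin{equation}\label{quot}
\frac{\Delta^2-4}{(\lambda-\lambda_k^-)(\lambda-\lambda_k^+)}\,,\qquad\frac\chi{\lambda-\mu_k}
\end{equation}
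on the rectangle $\lambda_{k-1}^+<{\rm Re}\,\lambda<\lambda_{k+1}^-$, $|{\rm Im}\,\lambda|<1$. They are analytic and have no zeros there, and they are bounded by $C$ by the maximum principle. At $\lambda_k^0$ their moduli are at least $c$. For the second quotient this follows from \eqref{wronski}, which gives $|\chi|\,|\chi+\ii(m_3-m_2)|\ge1$ at $\lambda_k^0$. The rectangle has diameter at most $C$, and $\overline U_k\cup\{\lambda_k^0\}$ has distance at least $r$ from its boundary. Harnack's inequality, applied to $\log(2C/|\cdot|)$, shows that both quotients have modulus $\approx1$ on $\overline U_k$.

For $\ph\in\cB$, the functions $\Delta$ and $\chi$ differ from those of $\ph_0$ by $O(\rho)$ on $|{\rm Im}\,\lambda|\le1$. Rouch\'e's theorem and the argument principle give the claims on the zeros. The quotients \eqref{quot} still have modulus $\approx1$ on $\partial U_k$, and hence on $U_k$. We let $e_k$ be a square root of the first one.

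To prove \eqref{l2}, we note that $\|m_2\|_{PW}+\|m_3\|_{PW}\le C$. Indeed, by iteration, each of $m_2,m_3$ is a sum over odd $j$ of one term of the form
$$
\pm\ii\int_{0<x_1<\dots<x_j<1}e^{\ii\lambda\ell(x)}\ph_1(x_1)\cdots\ph_j(x_j)\,dx\,,\qquad\ph_i\in\{u,v\}\,,
$$
where $\ell$ is affine, $|\ell|\le1$ and $|\partial_{x_1}\ell|=2$. Take $\ell$ as a variable in place of $x_1$. By Plancherel's theorem and Minkowski's inequality, the term has $PW$ norm at most $C\|\ph\|_0^j/(j-1)!$. By \eqref{PP} and \eqref{loc}, the numbers $b_k:=\sup_{U_k}(|m_2|+|m_3|)$ thus satisfy $\sum b_k^2\le C$. Evaluating \eqref{wronski} at $\lambda_k^\pm$ gives $|\chi(\lambda_k^\pm)|\lesssim b_k$, so $|\lambda_k^\pm-\mu_k|\lesssim b_k$. Also $|\delta(\mu_k)|\le b_k$, and \eqref{l2} follows.
\end{proof}

Let $w_k:=(\lambda-\tau_k)\sqrt{1-g_k/(\lambda-\tau_k)^2}$, with the principal branch. Choose the sign of $e_k$ so that $\croot=e_kw_k$ on $U_k\setminus G_k$ for real $\ph\in\cB$. For complex $\ph\in\cB$ we take this as the definition of $\croot$.

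\begin{lemma}\label{psi}
If $\rho$ is small enough, each $\psi_n$ extends to an analytic map $\cB\to PW$ with $\|\psi_n\|_{PW}\le C$.
\end{lemma}

\begin{proof}
Define the period map ${\rm Per}(\ph):PW\to\ell^2$ by
$$
{\rm Per}(\ph)\psi:=\Big(\frac1{2\pi}\oint_{\Gamma_k}\frac{\psi\,d\lambda}{e_kw_k}\Big)_{k\in\Z}\,.
$$
By \eqref{PP}, it is a bounded analytic function of $\ph\in\cB$. We claim that ${\rm Per}(\ph_0)$ is invertible and that its inverse has norm at most $C$.

Let $\ph=\ph_0$. Given any points $\nu_k\in G_k$, we have for $\lambda\notin\bigcup U_k'$, by \eqref{loc} and \eqref{l2},
\begin{equation}\label{prod}
\sum_k\Big|\log\Big|\frac{\lambda-\nu_k}{\lambda-\mu_k}\Big|\Big|\le\sum_k\frac{\lambda_k^+-\lambda_k^-}{d_k(\lambda)}\le C\,.
\end{equation}
By (Z3) and the maximum principle, $|\psi_n|\lesssim_ne^{|{\rm Im}\lambda|}/(1+|\lambda|)$. Hence $\psi_n\in PW$, and this holds at every real potential. So the range of ${\rm Per}(\ph_0)$ contains all unit vectors, and it remains to show that
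\begin{equation}\label{below}
\|\psi\|_{PW}\lesssim\|{\rm Per}(\ph_0)\psi\|_{\ell^2}\,.
\end{equation}
The function $\ii e_k$ is real on $U_k\cap\R$. By \eqref{collapse} in Appendix B, ${\rm Per}(\ph_0)$ therefore maps functions which are real on $\R$ to real sequences, and we may assume that $\psi$ is such a function. By \eqref{collapse} and the mean value theorem, there are $\nu_k\in G_k$ such that the $k$th period has modulus $|\psi(\nu_k)/e_k(\nu_k)|$.

The entire function $\chi_\nu:=\chi\prod_k\frac{\lambda-\nu_k}{\lambda-\mu_k}$ has exactly the simple zeros $\nu_k$. By \eqref{prod}, $|\chi_\nu|\approx|\chi|$ outside $\bigcup U_k'$. Thus $|\chi_\nu|\le C$ on $\R+\ii$, and $|\dot\chi_\nu(\nu_k)|\ge c$ by the minimum principle for $\chi_\nu/(\lambda-\nu_k)$ inside $\Gamma_k$. Since $\psi=o(e^{|{\rm Im}\lambda|})$, (Z1) shows that $\psi/\chi_\nu\to0$ uniformly on the circles $|\lambda|=(j+\frac12)\pi$ as $j\to\infty$. By the residue theorem, for $x\in\R$,
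$$
\frac{\psi(x+\ii)}{\chi_\nu(x+\ii)}=\sum_k\frac{a_k}{x+\ii-\nu_k}=-\ii\int_0^\infty e^{\ii tx}e^{-t}\sum_ka_ke^{-\ii t\nu_k}\,dt\,,\qquad a_k:=\frac{\psi(\nu_k)}{\dot\chi_\nu(\nu_k)}\,.
$$
By the dual of \eqref{PP}, the last sum has $L^2$ norm at most $C\|a\|_{\ell^2}$ on every interval of length two. So $\|\psi\|_{PW}\le e\|\psi\|_{L^2(\R+\ii)}\lesssim\|a\|_{\ell^2}$, which proves \eqref{below} and the claim.

For small $\rho$, a Neumann series now shows that ${\rm Per}(\ph)^{-1}$ is analytic and bounded on $\cB$. The required extension is ${\rm Per}(\ph)^{-1}(\delta_{nk})_{k\in\Z}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unif}]
Denote by $c_k[\cdot]$ and $P_k[\cdot]$ the maps of Lemma \ref{primitive} in Appendix B, applied on $U_k$.

{\em The actions.} By (Z2), $c_k[\dot\Delta/e_k]=0$ for real $\ph$, hence on $\cB$. So $F_k=w_kP_k[\dot\Delta/e_k]$ extends to $\cB$. By \eqref{collapse} and \eqref{loc}, each of $I_k,K_k,L_k$ is the product of $g_k$ and an analytic function on $\cB$ bounded by $C$. Together with \eqref{l2}, this proves the claim on $(K_k)$ and $(L_k)$. If $\ph\in\cB$ is real and $g_k>0$, then $f\gtrsim\sinh f=|e_kw_k|/2$ on $G_k$, so $I_k/g_k\ge c$. Such potentials are dense among the real ones, because $\Phi$ is a homeomorphism. Hence the extension of $I_k/g_k$ is at least $c$ at $\ph_0$. After decreasing $\rho$, its real part is positive on $\cB$, and $\xi_k:=\sqrt{I_k/g_k}$ is analytic and bounded by $C$.

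{\em The map $\Phi$.} Put
$$
\varpi_k:=\frac{\delta(\mu_k)}{e_k(\mu_k)}\,,\qquad\beta_n:=\sum_{k\in\Z}\varpi_k\,P_k[\psi_n/e_k](\mu_k)\,.
$$
By \eqref{l2}, \eqref{PP} and Lemma \ref{psi}, the series converges absolutely and its partial sums are bounded by $C$. So $\beta_n$ is analytic on $\cB$ and $|\beta_n|\le C$. By \eqref{wronski}, $\varpi_k^2=(\mu_k-\tau_k)^2-g_k$, and by (Z3), $c_k[\psi_n/e_k]=-\ii\delta_{nk}$. Let $\ph$ be real with $g_n>0$. We integrate \eqref{decomp} from $\lambda_k^-$ to $\mu_k$, using the branch of $w_k$ which ends at $\varpi_k$, and sum over $k$. Since $\log(\lambda-\tau_n+w_n)$ is a primitive of $1/w_n$, we obtain
$$
e^{\pm\ii\theta_n}=-\frac{\mu_n-\tau_n\pm\varpi_n}{\sqrt{g_n}}\,e^{\pm\ii\beta_n}\,.
$$
By (Z4), the $n$th component of $\Phi(\ph)$ is therefore
$$
\xi_n\big((\mu_n-\tau_n-\varpi_n)e^{-\ii\beta_n},\ (\mu_n-\tau_n+\varpi_n)e^{\ii\beta_n}\big)\,.
$$
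This also holds for real $\ph$ with $g_n=0$, where both expressions vanish. By \eqref{l2}, the formula defines an analytic map $\cB\to h^0_c$ bounded by $C$.

{\em The map $\Psi$.} By Cauchy's estimate, $d\Phi$ and $d^2\Phi$ are bounded by $C$ on the ball of radius $\rho/2$ around $\ph_0$. As $\Phi$ is canonical, $d\Phi(\ph_0)^{-1}$ is the $\Lambda$-adjoint of $d\Phi(\ph_0)$, and so has norm at most $C$. The contraction $\ph\mapsto\ph-d\Phi(\ph_0)^{-1}(\Phi(\ph)-z)$ yields an analytic inverse of $\Phi$, with values in $\cB$, on a ball of radius $c$ around $\Phi(\ph_0)$. This inverse is real for real $z$, so it extends $\Psi$. By (B1), $\Phi(\ph_0)$ ranges over all real points of norm at most $R$.
\end{proof}

\section{The commutator with $D$}\label{commutator}

The starting point is the recursion relation of the NLS hierarchy, written for the actions. For $h=(h_1,h_2)\in h^0_c$ let
$$
{\cal E}(\ph)h:=\ii\,\partial_x^{-1}(uh_2+vh_1)\cdot(u,-v)\,,
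$$
where $\partial_x^{-1}$ removes the mean and takes the primitive of mean zero. As $\partial_x^{-1}$ maps $L^1$ to $L^\infty$, we have $\|{\cal E}(\ph)h\|_0\lesssim\|\ph\|_0^2\|h\|_0$.

\begin{lemma}\label{lenard}
On $\cV$ one has $DX_{I_n}=n\pi X_{I_n}+X_{K_n}+{\cal E}(\ph)X_{I_n}$ for every $n\in\Z$.
\end{lemma}

\begin{proof}
The matrix $Z(x):=M(x,\lambda)M(1,\lambda)M(x,\lambda)^{-1}$ is periodic and solves $\partial_xZ=[{\cal U},Z]$. By Duhamel's formula, a variation $\widehat{\cal U}$ of ${\cal U}$ changes $\Delta$ to first order by $\int_0^1{\rm tr}(Z\,\widehat{\cal U})\,dx$. With $\kappa:=Z_{11}-Z_{22}$ this gives
$$
X_\Delta=(X_1,X_2)=-(Z_{12},Z_{21})\,,\qquad\dot\Delta=-\ii\int_0^1\kappa\,dx\,.
$$
The equation for $Z$ then reads
$$
DX_\Delta=\lambda X_\Delta-\tfrac12\kappa\,(u,-v)\,,\qquad\partial_x\kappa=-2\ii(uX_2+vX_1)\,.
$$
Hence $DX_\Delta=\lambda X_\Delta+{\cal E}(\ph)X_\Delta-\frac\ii2\dot\Delta\,(u,-v)$. Multiply by $-1/(\pi\croot)$ and integrate over $\Gamma_n$. The last term drops out, since $F_n$ is single valued. By (Z2) and \eqref{KL}, the other terms give the claim.
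\end{proof}

\begin{proposition}\label{comm}
Statement {\rm (T3)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
Let $S$ be finite and $z\in\cV\cap E_S$. Differentiating $\tr_a\Psi(z)=\Psi(\tr_az)$ at $a=0$ gives $\partial_x\Psi(z)=d\Psi(z)[\partial_xz]$. So $\Psi:\cV\cap E_S\to h^1_c$ is analytic. The two form $\Lambda_D:=\Lambda[D\,\cdot\,,\cdot\,]$ on $h^1_c$ has constant coefficients. Hence
$$
\omega:=\Psi^*\Lambda_D-\Lambda_D
$$
is a closed analytic two form on $\cV\cap E_S$, and $\rf^*\omega=-\omega$ by Lemma \ref{sym}. As $\Psi$ is canonical,
\begin{equation}\label{om}
\omega(z)[a,b]=\Lambda\big[\,[D,d\Psi(z)]a,\ d\Psi(z)b\,\big]\,,
\end{equation}
and $d\Psi\,Y_n=X_{I_n}\circ\Psi$. Using $DY_n=n\pi Y_n$ and Lemma \ref{lenard}, we find for $\alpha\in\R^S$
$$
\omega[Y_\alpha,b]=d\Big(\sum_{n\in S}\alpha_nK_n\circ\Psi\Big)[b]+\Lambda\big[{\cal E}(\Psi)\,d\Psi\,Y_\alpha,\ d\Psi\,b\big]\,.
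$$
By Proposition \ref{unif} and Cauchy's estimate, $|\omega[Y_\alpha,b]|\le C\|\alpha\|_{\ell^\infty}\|b\|_0$, where $C$ does not depend on $S$. Lemma \ref{forms} in Appendix A then gives $|\omega[a,b]|\le C\|a\|_0\|b\|_0$, again with $C$ independent of $S$.

Since $S$ is arbitrary, the right hand side of \eqref{om} obeys this bound for all finitely supported $z\in\cV$, $a$ and $b$. The inverse $d\Phi(\Psi(z))$ of $d\Psi(z)$ is bounded by $C$, so
$$
\|[D,d\Psi(z)]a\|_0\le C\|a\|_0\,.
$$
For general $z\in\cV$ and $a\in h^1_c$, apply this to $\Pi_{\le j}z$ and $\Pi_{\le j}a$. The vectors $d\Psi(\Pi_{\le j}z)\Pi_{\le j}a$ are then bounded in $h^1_c$ and converge to $d\Psi(z)a$ in $h^0_c$. The estimate passes to the weak limit, which proves (T3) for $B$.

Finally, $d\Phi(\ph)$ is the $\Lambda$-adjoint of $d\Psi(z)$ at $z=\Phi(\ph)$. For $a,b\in h^1_c$ this gives
$$
\Lambda[d\Phi\,a,Db]-\Lambda[d\Phi\,Da,b]=-\Lambda\big[a,[D,d\Psi]b\big]\,,
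$$
and the right hand side is bounded by $C\|a\|_0\|b\|_0$. This proves (T3) for $A$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\subsection{Tame estimates}

We begin with two general lemmas.

\begin{lemma}\label{envelope}
Let $\cG:\cV(R+2\rho,3\rho)\to h^0_c$ be analytic and bounded by $K$. Assume that $\cG(0)=0$ and that $\cG$ commutes with translations. Then for $z\in\cV$ and $j\ge0$,
$$
\|\Pi_j\cG(z)\|_0\lesssim K\e_j(z)\,,\qquad\e_j(z):=\|\Pi_{>j}z\|_0+\sum_{l=0}^j\exp(-c2^{j-l})\|\Pi_lz\|_0\,.
$$
Moreover, $\sum_j4^{js}\e_j(z)^2\lesssim_s\|z\|_s^2$ for $s>0$, and $\|\cG(z)\|_s\lesssim_sK\|z\|_s$ for $s\ge0$.
\end{lemma}

\begin{proof}
Let $0\le l\le j$, and let $z'\in\cV(R+\rho,2\rho)$ satisfy $z'=\Pi_{\le l}z'$. The translate $\tr_az'$ is defined for complex $a$, and $\|\tr_az'-z'\|_0\le\rho$ if $|a|\le c2^{-l}$. For these $a$, the identity $\cG(\tr_az')=\tr_a\cG(z')$ holds componentwise by analytic continuation. Taking $a=\pm\ii c2^{-l}$ gives
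$$
\|\Pi_j\cG(z')\|_0\lesssim K\exp(-c2^{j-l})\,.
$$
By Cauchy's estimate on the range of $\Pi_{\le l}$, it follows that for $z\in\cV$
$$
\|\Pi_j(\cG(\Pi_{\le l}z)-\cG(\Pi_{\le l-1}z))\|_0\lesssim K\exp(-c2^{j-l})\|\Pi_lz\|_0\,.
$$
Similarly, $\|\cG(z)-\cG(\Pi_{\le j}z)\|_0\lesssim K\|\Pi_{>j}z\|_0$. Summing proves the first claim. The second follows from Young's inequality for sequences. Together they give the third for $s>0$, and for $s=0$ it is Cauchy's estimate.
\end{proof}

\begin{lemma}\label{cauchy}
Let $0\le s_0\le s$ and $s'\ge0$. Let $\cG:\cV(R+\rho,2\rho)\to h^0_c$ be analytic and assume that $\|\cG(z)\|_{s'}\le K(1+\|z\|_{s_0})^2\|z\|_s$ on its domain. Then $\cG:\cV\cap h^s_c\to h^{s'}_c$ is analytic and
$$
\|d^k\cG(z)[\wz_1,\dots,\wz_k]\|_{s'}\le4K(k/\rho)^k(1+\|z\|_{s_0})^2\,\cT_{s,s_0}(z;\wz_1,\dots,\wz_k)\,.
$$
\end{lemma}

\begin{proof}
The map is locally bounded and has analytic components, so it is analytic. Apply Cauchy's formula to $\cG(z')$, $z':=z+\sum t_j\wz_j$, on the torus $|t_j|=\rho/(k\|\wz_j\|_{s_0})$. On this torus $\|z'-z\|_{s_0}\le\rho$ and $\|z'\|_s\le\|z\|_s+\sum_j\|\wz_j\|_s/\|\wz_j\|_{s_0}$.
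\end{proof}

\begin{proposition}\label{tame}
Statements {\rm (T1)} and {\rm (T2)} of Theorem \ref{main} hold.
\end{proposition}

\begin{proof}
By Proposition \ref{unif}, Lemma \ref{sym} and the Schwarz lemma,
\begin{equation}\label{cubic}
\|\cN(z)\|_0\lesssim\|z\|_0^3\,,\qquad z\in\cV\,.
\end{equation}
This is the first estimate of (T1) for $s=0$. From now on let $s>0$. Define
$$
\cN_j(z):=\Pi_j\big(\cN(z)-\cN(\Pi_{>j-2}z)\big)\,,\qquad\cN^{(1)}:=\sum_{j\ge0}\cN_j\,,\qquad\cN^{(3)}(z):=\sum_{j\ge0}\Pi_j\cN(\Pi_{>j-2}z)\,,
$$
and note that $\cN_0=\cN_1=0$. For $j\ge2$, the operator $W:=\Pi_j\,d\cN(z)\,\Pi_{\le j-2}$ satisfies
$$
W=D^{-1}WD+D^{-1}\Pi_j[D,d\cN(z)]\Pi_{\le j-2}\,.
$$
Here $\|D^{-1}\Pi_j\|\le2^{1-j}/\pi$ and $\|D\Pi_{\le j-2}\|\le2^{j-2}\pi$, in the operator norm of $h^0_c$. By Proposition \ref{comm}, $\|W\|\le\frac12\|W\|+C2^{-j}$, so $\|W\|\lesssim2^{-j}$. Integrating along the segment from $\Pi_{>j-2}z$ to $z$ yields $\|\cN_j(z)\|_0\lesssim2^{-j}$. In particular, $\cN^{(1)}$ and $\cN^{(3)}$ are analytic on $\cV$.

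The map $\cN_j$ commutes with translations. Lemma \ref{envelope} therefore improves the last bound to $\|\cN_j(z)\|_0\lesssim2^{-j}\e_j(z)$. If $\|z\|_0<\rho$, we apply the Schwarz lemma to $t\mapsto\cN_j(tz)$, which vanishes to order three, on the disc $|t|<\rho/\|z\|_0$. We obtain
$$
\|\cN_j(z)\|_0\lesssim2^{-j}\|z\|_0^2\,\e_j(z)\,,
$$
and for $\|z\|_0\ge\rho$ this is already known. Summing over $j$ gives $\|\cN^{(1)}(z)\|_{s+1}\lesssim_s\|z\|_0^2\|z\|_s$.

By \eqref{cubic}, $\|\Pi_j\cN^{(3)}(z)\|_0\lesssim\|\Pi_{>j-2}z\|_0^3$. Furthermore,
$$
\sum_{j\ge0}4^{js}\|\Pi_{>j-2}z\|_0^2\lesssim_s\|z\|_s^2\,,\qquad2^{j\sigma/2}\|\Pi_{>j-2}z\|_0\lesssim\|z\|_{\sigma/2}\,.
$$
Hence $\|\cN^{(3)}(z)\|_{3s}\lesssim_s\|z\|_s^3$ and $\|\cN^{(3)}(z)\|_{s+\sigma}\lesssim_s\|z\|_{\sigma/2}^2\|z\|_s$. This proves the estimates without derivatives. The remaining claims follow from Lemma \ref{cauchy} and $k^k\le e^kk!$.
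\end{proof}

\subsection{The dNLS Hamiltonian in Birkhoff coordinates}

\begin{proposition}\label{ham}
Statement {\rm (T4)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
We use an identity of Korotyaev \cite{Ko}, which in our normalization says that on $h^1_r$
$$
{\cal H}^{nls}=\sum_{n\in\Z}4\pi^2n^2I_n+2\Big(\sum_{n\in\Z}I_n\Big)^2-\frac8{3\pi}\sum_{n\in\Z}\int_{G_n}f^3\,d\lambda\,.
$$
Thus $\cQ=2(\sum p_nq_n)^2-\frac43\sum L_n\circ\Psi$, which is uniformly analytic by Proposition \ref{unif}. By (B2) and density, $\cQ$ is invariant under all $T_\alpha$. So $X_\cQ$ vanishes at $0$ and commutes with translations, and Lemma \ref{envelope} gives $\|\nabla\cQ(z)\|_s\lesssim_s\|z\|_s$.

The invariance of $\cQ$ also shows that it is even in $z_\bot$ and that
$$
\cP_4(z)=\cQ(z)-\cQ(z_S)-\tfrac12d^2\cQ(z_S)[z_\bot,z_\bot]\,.
$$
Hence $\cP_4$ is uniformly analytic, is invariant under all $T_\alpha$, and vanishes to order four in $z_\bot$. Lemma \ref{envelope} gives $\|\nabla\cP_4(z)\|_s\lesssim_s\|z\|_s\lesssim_{s,S}1+\|z_\bot\|_s$. This is the first claimed estimate if $\|z_\bot\|_0\ge\rho$. Otherwise, apply the Schwarz lemma to $t\mapsto\nabla\cP_4(z_S+tz_\bot)$ on $|t|<\rho/\|z_\bot\|_0$. This function vanishes to order three and is bounded in $h^s_c$ by a multiple of $\|z_\bot\|_s/\|z_\bot\|_0$, so the first estimate holds again. The second follows from it by Cauchy's formula on the circle of radius $\min(\rho,\|z_\bot\|_0)/\|\wz\|_0$. The third follows as in Lemma \ref{cauchy}.
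\end{proof}

\subsection{Summary of the proof of Theorem \ref{main}}

The extensions of $\Phi$ and $\Psi$ are given by Proposition \ref{unif}, and they are canonical by the identity theorem. Statements (T1)--(T4) are Propositions \ref{tame}, \ref{comm} and \ref{ham}. None of the reductions of $\rho$ depended on $s$, $\sigma$, $k$ or $S$. \hfill$\square$

\medskip
\noindent
To justify Remark \ref{remA}, note that ${\cal A}(z)=dA(\Psi(z))$. By (T1), applied to $A$ and to $B$,
$$
\|{\cal A}(z)[\wz_0]\|_{s+\sigma}\lesssim_{s,\sigma}(1+\|z\|_{\sigma/2})^2\,\cT_{s,\sigma/2}(z;\wz_0)\,.
$$
The derivatives in $z$ are estimated by Cauchy's formula, as in Lemma \ref{cauchy}.

\section{Proof of Theorem \ref{sharp}}\label{proofsharp}

The condition $\sigma\le\min(1,2s_0)$ is sufficient by (T1). To prove that it is necessary, we compute the cubic Taylor terms $B_{\rm cub}$ and $A_{\rm cub}=-B_{\rm cub}$ at the origin.

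Let $z\in E_S$ with $S$ finite, and let $n\notin S$. By Lemma \ref{sym}, the $p_n$-component of $B_{\rm cub}(z)$ contains only monomials $p_aq_bp_c$ with $a-b+c=n$. Compare the cubic terms in the $p_n$-component of the identity $d\Psi\,X_{H^{nls}}=X_{{\cal H}^{nls}}\circ\Psi$. The field $X_\cQ$ does not contribute, because it vanishes to order three and is tangent to $E_S$. The $p_n$-component of $X_{{\cal H}^{nls}}$ is $-\ii(4\pi^2n^2p_n+2\sum_{a-b+c=n}p_aq_bp_c)$, and $a^2-b^2+c^2-n^2=-2(n-a)(n-c)$. Therefore
\begin{equation}\label{B3}
p_n(B_{\rm cub}(z))=-\frac1{4\pi^2}\sum_{\substack{a,b,c\in S\\a-b+c=n}}\frac{p_aq_bp_c}{(n-a)(n-c)}\,.
\end{equation}
Assume \eqref{hyp}. Let $\eta>0$ be small and fixed, and let $N\to\infty$.

Take $z$ real with $S=\{N,N+1\}$ and $|p_N|=|p_{N+1}|=\eta N^{-s_0}$, and let $n=N+2$. The sum in \eqref{B3} has a single term. Since $\|\cN(z)-\cN_{\rm cub}(z)\|_0\lesssim\|z\|_0^5$, we get
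$$
|p_n(\cN(z))|\ge c\eta^3N^{-3s_0}\,.
$$
As $\|z\|_{s_0}\le\e$, \eqref{hyp} implies that $N^{s+\sigma-3s_0}=O(N^{s-s_0})$. Hence $\sigma\le2s_0$.

It remains to show that $\sigma\le1$, and for this we may now assume $s\ge1/2$. Take $z$ real with $S=\{0,1,N\}$, $|p_0|=|p_1|=\eta$ and $|p_N|=\eta N^{-s}$, and let $n=N+1$. Then $\|z\|_s\le3\eta$. The sum in \eqref{B3} has two equal terms, of modulus $\eta^3N^{-s-1}$. By (T1), $\cN$ is a bounded analytic map from a ball around $0$ in $h^s_c$ to $h^{s+1}_c$. So $\|\cN(z)-\cN_{\rm cub}(z)\|_{s+1}\lesssim_s\eta^5$, and
$$
|p_n(\cN(z))|\ge c\eta^3N^{-s-1}\,.
$$
Now \eqref{hyp} implies that $N^{\sigma-1}=O(1)$. Hence $\sigma\le1$.

In both examples $p_n(z)=0$, and the lower bounds do not depend on the phases of the coordinates of $z$. They thus remain valid for $\widetilde\Phi-{\rm Id}$ and $\widetilde\Phi^{-1}-{\rm Id}$. Indeed, $|p_n(\widetilde\Phi(z))|=|p_n(\Phi(z))|$, and $\widetilde\Phi^{-1}(z)=\Psi(T_\alpha z)$ for some $\alpha$ depending on $z$.

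Finally, in the first example, \eqref{B3} gives $\|\cN_{\rm cub}(z)\|_s\gtrsim_sN^{-2s}\|z\|_s^3$ for every real $s$. So $d^3\cN(0)$ is unbounded on $h^s_c$ if $s<0$. \hfill$\square$

\section{Appendix A: a lemma on reversible two forms}

\begin{lemma}\label{forms}
Let $S\subset\Z$ be finite and let $\omega$ be a closed analytic two form on $\cV(R+10\rho,10\rho)\cap E_S$. Assume that $\rf^*\omega=-\omega$ and that
\begin{equation}\label{along}
|\omega[Y_\alpha,b]|\le K\|\alpha\|_{\ell^\infty}\|b\|_0\qquad\forall\,\alpha\in\R^S,\ b\in E_S\,.
\end{equation}
Then $|\omega[a,b]|\le CK\|a\|_0\|b\|_0$ on $\cV(R,\rho)\cap E_S$, where $C$ depends only on $R$ and $\rho$.
\end{lemma}

\begin{proof}
By Cartan's formula, the Lie derivative of $\omega$ along $Y_\alpha$ is $d(\omega[Y_\alpha,\cdot\,])$. By \eqref{along} and Cauchy's estimate, it has norm at most $2K\rho^{-1}\|\alpha\|_{\ell^\infty}$ on $\cV(R+9\rho,9\rho)\cap E_S$. The $T_\alpha$ are isometries of this set, so $T_\alpha^*\omega-\omega$ has norm at most $2\pi K/\rho$ there for all $\alpha\in[-\pi,\pi]^S$. It thus suffices to estimate the average $\bar\omega$ of the forms $T_\alpha^*\omega$. This form is closed and invariant under the $T_\alpha$. It satisfies \eqref{along}, and $\rf^*\bar\omega=-\bar\omega$ because $\rf T_\alpha=T_{-\alpha}\rf$.

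By invariance, $\bar\omega[Y_n,\cdot\,]$ is closed. So it equals $da_n$ for an invariant analytic function $a_n$ with $a_n(0)=0$, and $|a_n|\le CK$. The Taylor series of $a_n$ at $0$ is a power series in the products $p_mq_m$. Moreover, $a_n$ vanishes on $\{p_n=q_n=0\}$, since $Y_n$ does. Hence the series is divisible by $p_nq_n$. The domain is convex, so $a_n$ vanishes on each of $\{p_n=0\}$ and $\{q_n=0\}$. Thus $a_n=p_nq_nb_n$, where $b_n$ is analytic and invariant under the $T_\alpha$ and $\rf$.

Around any point of $\C$, one of the circles of radii $\rho$ and $3\rho$ has distance at least $\rho$ from $0$. The maximum principle in the variables $p_n,q_n$ therefore gives $|b_n|\le CK$ on $\cV(R+5\rho,5\rho)\cap E_S$. So the invariant one form
$$
\zeta:=\frac\ii2\sum_{n\in S}b_n\,(p_n\,dq_n-q_n\,dp_n)
$$
has norm at most $CK$ there, and $d\zeta$ has norm at most $CK$ on $\cV(R,\rho)\cap E_S$.

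We finish by showing that $\omega':=\bar\omega-d\zeta$ vanishes. This form is invariant and $\rf^*\omega'=-\omega'$. Since $\zeta[Y_n]=-a_n$, Cartan's formula gives $\omega'[Y_n,\cdot\,]=0$ for all $n\in S$. Consider a point with $p_n=q_n>0$ for all $n\in S$. It is fixed by $\rf$, and the tangent space there is spanned by the $Y_n$ and the vectors fixed by $\rf$. On pairs of the latter, $\omega'=-\omega'=0$. So $\omega'$ vanishes at such points. By invariance it vanishes on an open set of real points, and hence identically.
\end{proof}

\section{Appendix B: abelian integrals near a gap}

Let $U'\subset U$ and $\Gamma$ be the sets $U_k',U_k,\Gamma_k$ of Section \ref{extension} for some $k$. Let $\lambda^\pm=\tau\pm\sqrt g$ be points of $U'$, and let $w=(\lambda-\tau)\sqrt{1-g/(\lambda-\tau)^2}$ on $U\setminus[\lambda^-,\lambda^+]$. For $\phi$ analytic on $U$, shrinking $\Gamma$ to the segment gives
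\begin{equation}\label{collapse}
\oint_\Gamma\frac\phi w\,d\lambda=2\ii\int_{-1}^1\frac{\phi(\tau+t\sqrt g)}{\sqrt{1-t^2}}\,dt\,,\qquad\oint_\Gamma\phi w\,d\lambda=-2\ii g\int_{-1}^1\phi(\tau+t\sqrt g)\sqrt{1-t^2}\,dt\,.
\end{equation}
The integrals over $[-1,1]$ are even in $\sqrt g$, and hence analytic in $(\tau,g)$.

\begin{lemma}\label{primitive}
Let $\phi$ be bounded and analytic on $U$, and let $c[\phi]:=\frac1{2\pi\ii}\oint_\Gamma\phi/w\,d\lambda$. There is an analytic function $P[\phi]$ on $U$ such that, for either branch of $w$,
\begin{equation}\label{decomp}
\frac\phi w=\frac{c[\phi]}w+\partial_\lambda\big(wP[\phi]\big)\,.
\end{equation}
On and inside $\Gamma$ it depends analytically on $(\phi,\tau,g)$ and satisfies $|P[\phi]|\le C\sup_U|\phi|$.
\end{lemma}

\begin{proof}
The function $(\phi-c[\phi])/w$ has period zero. So $\Xi(\lambda):=\int_{\lambda^-}^\lambda(\phi-c[\phi])/w$ is single valued on $U\setminus[\lambda^-,\lambda^+]$. Let $g\ne0$. Then $\Xi$ and $w$ both change sign across the segment, and $\Xi=O(|\lambda-\lambda^\pm|^{1/2})$ at its ends. Hence $P[\phi]:=\Xi/w$ extends analytically to $U$. If $g=0$, then $c[\phi]=\phi(\tau)$ and the same is clear. Identity \eqref{decomp} holds by construction, and it is unchanged when $w$ is replaced by $-w$.

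Let $\Xi_1$ be the primitive of $(\phi-c[\phi])/w$ along $\Gamma$ which vanishes at a fixed point of $\Gamma$. Since $\oint_\Gamma\Xi/w\,d\lambda=0$ and $\oint_\Gamma d\lambda/w=2\pi\ii$, we have on $\Gamma$
$$
wP[\phi]=\Xi_1-\frac1{2\pi\ii}\oint_\Gamma\frac{\Xi_1}w\,d\lambda\,.
$$
The length of $\Gamma$ is at most $C$, and $|w|\ge r$ on $\Gamma$. This gives the bound and the analytic dependence on $\Gamma$. They extend to the interior by the maximum principle and Cauchy's formula.
\end{proof}

\end{document}
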